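\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\f}{\mathsf{f}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}_N}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Mean Field Limit for Singular Alignment Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the fractional Euler-alignment system from the Cucker--Smale particle system with communication weight $|x|^{-\alpha}$, without cutoff, in every dimension $d$ and in the whole strongly singular range $d<\alpha<d+2$. The convergence is quantitative and lasts as long as the limiting solution is regular and free of vacuum. Weaker singularities are covered too, and a singular force of either sign may be added. The proof uses the Riesz modulated energy of exponent $\alpha-2$, together with a new commutator estimate in which the transport field is controlled only by its kinetic energy and its alignment dissipation. In the appendix we show that for $\alpha>d+1$ the initial data need not be monokinetic.
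\end{abstract}

\maketitle

\section{Introduction}

Continuum models of collective motion are usually obtained from a particle system by letting the number of particles tend to infinity in a formal way. Justifying this step is classical for smooth interactions, and becomes delicate when the interaction blows up at short distances. We consider the Cucker--Smale system \cite{CS}
\begin{equation}\label{cs}
\left\{\begin{aligned}
\dot x_i&=v_i,\\
\dot v_i&=\frac1N\sum_{j\neq i}\phi(x_i-x_j)(v_j-v_i)+\frac1N\sum_{j\neq i}\f(x_i-x_j),
\end{aligned}\right.\qquad i=1,\dots,N.
\end{equation}
Each particle relaxes its velocity towards those of the others, at a rate given by the \emph{communication weight} $\phi$, and it feels a pair force $\f$.

The dominance of close neighbors is modeled by weights that behave like $|x|^{-\alpha}$. When $\alpha$ exceeds the dimension, the weight is not integrable, and alignment acts on the macroscopic velocity as a viscosity of fractional order. The resulting fluid model has a rich regularity theory, surveyed in \cite{MMPZ,Sh2}. To our knowledge its derivation from \eqref{cs} has remained open, apart from partial results in low dimension. We give this derivation here.

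Section \ref{s11} fixes the setting and reviews earlier work. The main theorem is stated in Section \ref{s12}, its hypotheses are discussed in Section \ref{s13}, and the ideas of the proof are explained in Section \ref{s14}. Section \ref{s15} contains a version that is uniform in time.

\subsection{Problem and background}\label{s11}
We work on the torus $\T=\R^d/\mathbb Z^d$, $d\ge1$, and write $|x|$ for the distance from $x$ to the origin. We fix
\[0<\alpha<d+2 .\]
The weight $\phi$ is even, the force $\f$ is odd, and both are smooth away from the origin. For some $c_0>0$ and all $n\ge0$ we assume
\begin{equation}\label{hyp}
\phi(x)\ge c_0|x|^{-\alpha},\qquad |\nabla^n\phi(x)|\le M_n|x|^{-\alpha-n},\qquad |\nabla^n\f(x)|\le M_n|x|^{1-\alpha-n}.
\end{equation}
The main example is $\phi(x)=\sum_{z\in\mathbb Z^d}|x+z|^{-\alpha}$ with $\alpha>d$. No sign is imposed on the force. For $\alpha\ge d$ it may be the periodic Coulomb force or the gravitational one.

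To a solution of \eqref{cs} we associate the empirical measures
\[\mu_N^t=\frac1N\sum_{i=1}^N\delta_{x_i^t},\qquad f_N^t=\frac1N\sum_{i=1}^N\delta_{(x_i^t,v_i^t)} .\]
If $f_N^t$ approaches a \emph{monokinetic} measure $\rho^t(x)\delta_{v=u^t(x)}$, one expects $(\rho,u)$ to solve the Euler-alignment system
\begin{equation}\label{ea}
\left\{\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_tu+u\cdot\nabla u=\mathrm{p.v.}\int_{\T}\Big(\phi(x-y)\big(u(y)-u(x)\big)+\f(x-y)\Big)\rho(y)\,dy .
\end{aligned}\right.
\end{equation}
In the main example the alignment term is a positive multiple of $u(-\Delta)^{\sigma}\rho-(-\Delta)^{\sigma}(\rho u)$ with $\sigma=\frac{\alpha-d}2\in(0,1)$, and \eqref{ea} is called the \emph{fractional Euler-alignment system}. For $\alpha\ge d+2$ the integral diverges for generic smooth $u$, so no larger range of exponents can be considered.

The closest earlier results that we know of are the following.
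\begin{itemize}
\item For Lipschitz weights, the limit towards the kinetic equation is due to Ha and Liu \cite{HL}. System \eqref{ea} was derived from a kinetic model by Figalli and Kang \cite{FK}, and directly from the particles by Carrillo and Choi \cite{CC}, who use a modulated kinetic energy.
\item For weakly singular weights, Mucha and Peszek \cite{MP} obtained measure solutions of the kinetic equation as limits of particles when $\alpha<\frac12$. Choi and Zhang \cite{CZ} treated $\alpha<1$ in dimension one.
\item For $\alpha\ge d$, Fabisiak and Peszek \cite{FP} showed that solutions of the kinetic equation are necessarily monokinetic. They also passed from \eqref{cs} to weak solutions of \eqref{ea}, by compactness and along subsequences. This step requires $d\le\alpha\le2$, and in dimension two it is conditional on the absence of atoms in the limit. See \cite{CFP} for nonlinear velocity couplings.
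\item Without alignment, the monokinetic limit for repulsive Coulomb and Riesz forces was proved by Duerinckx and Serfaty in the appendix of \cite{Se}. For later work on singular forces we refer to \cite{NRS,Ro,DJ}.
\end{itemize}

We prove convergence of the whole sequence to the regular solution of \eqref{ea}, with a rate, in all dimensions and up to the threshold $\alpha=d+2$. The starting point is the modulated energy and the commutator estimate of Serfaty \cite{Se}, which build on \cite{Du}. There the modulated energy comes from the Hamiltonian of the particles. System \eqref{cs} has no such Hamiltonian, and we use the modulated energy only as a measure of distance, with an exponent dictated by the dissipation.

\subsection{Main result}\label{s12}
Throughout, $N\ge2$ and
\[s=\alpha-2,\qquad \gamma=d-s=d+2-\alpha>0,\qquad m=\lfloor d/2\rfloor+1 .\]
Fix a radial function $\chi\in C_c^\infty(B(0,1))$ with $\chi\ge0$ and $\int\chi=1$, positive on $\overline B(0,3/4)$, and let $\Gamma=\chi*\chi$. For $r\le\frac18$ we regard $\chi_r=r^{-d}\chi(\cdot/r)$ and $\Gamma_r=r^{-d}\Gamma(\cdot/r)$ as functions on $\T$. We set
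\begin{equation}\label{defg}
g=\int_0^{1/8}r^{\gamma}\,\Gamma_r\,\frac{dr}r .
\end{equation}
Near the origin, $g$ differs by a smooth function from a multiple of the Riesz kernel $|x|^{-s}$, or of $-\log|x|$ if $s=0$.

Let $X_N=(x_1,\dots,x_N)$ be distinct points with empirical measure $\mu_N$, and let $\rho$ be a probability density such that
\begin{equation}\label{rho}
\rho\in C^1(\T),\qquad \Lambda^{-1}\le\rho\le\Lambda,\qquad|\nabla\rho|\le\Lambda .
\end{equation}
With $\triangle$ the diagonal, the modulated energy is
\[F_N(X_N,\rho)=\iint_{\triangle^c}g(x-y)\,d(\mu_N-\rho)(x)\,d(\mu_N-\rho)(y).\]
It may be negative, but only by a multiple of
\[\ep_N=N^{-1+s/d}\ \text{ if }s>0,\qquad\ep_N=N^{-1}\log N\ \text{ if }s=0,\qquad\ep_N=N^{-1}\ \text{ if }s<0 .\]
Indeed, Proposition \ref{coer} provides a constant $C_0=C_0(d,\alpha,\Lambda)$ such that
\[\F:=F_N(X_N,\rho)+C_0\,\ep_N\ge\ep_N .\]
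For $w=(w_1,\dots,w_N)\in(\R^d)^N$ we define the kinetic energy and the dissipation
\[\K=\frac1N\sum_{i=1}^N|w_i|^2,\qquad\D=\frac1{N^2}\sum_{i\neq j}\frac{|w_i-w_j|^2}{|x_i-x_j|^\alpha}.\]
Along solutions of \eqref{cs} and \eqref{ea}, these quantities are evaluated at $X_N^t$, $\rho^t$ and $w_i^t=v_i^t-u^t(x_i^t)$, and we put
\[\E(t)=\K(t)+\F(t).\]

\begin{theo}\label{th1}
Assume \eqref{hyp}. Let $(\rho,u)\in C([0,T];C^1\times C^{2m})$ solve \eqref{ea}, with $\rho^t$ a probability density satisfying \eqref{rho} for all $t$. Consider the solution of \eqref{cs} issued from distinct positions, and let $T_N$ be its maximal existence time as a classical solution without collision. Then for all $t\le T$ with $t<T_N$,
\begin{equation}\label{gron}
\E(t)+\frac{c_0}2\int_0^t\D\ \le\ e^{Ct}\,\E(0),
\end{equation}
where $C$ depends only on $d,\alpha,\phi,\f,\Lambda$ and $\sup_t\|\nabla u^t\|_{C^{2m-1}}$. Moreover $T_N>T$ if $\alpha\ge2$, and also if $\alpha\ge1$ and $\f$ is bounded.

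In these cases, if $\E(0)\to0$ as $N\to\infty$, then $f_N^t\rightharpoonup\rho^t\delta_{v=u^t}$ for every $t\in[0,T]$. If in addition $\alpha\ge d$, the $1$-Wasserstein distance satisfies
\begin{equation}\label{wass}
W_1\big(f_N^t,\rho^t\delta_{v=u^t}\big)^2\le Ce^{Ct}\,\E(0).
\end{equation}
\end{theo}

\subsection{Comments on the assumptions}\label{s13}
The condition $\E(0)\to0$ says that $\mu_N^0\rightharpoonup\rho^0$, that the Riesz energy of the points converges to that of $\rho^0$, and that the initial velocities are close to $u^0(x_i^0)$ in mean square. Nothing is assumed on the minimal distance between the points.

In particular, random data are allowed. If the $x_i^0$ are independent with law $\rho^0$ and $v_i^0=u^0(x_i^0)$, then
\[\mathbb E\,F_N(X_N^0,\rho^0)=-\frac1N\iint g(x-y)\rho^0(x)\rho^0(y)\,dx\,dy\le0,\]
so that $\mathbb E\,\E(0)\le C_0\ep_N$. For instance, when $d\ge2$ and $d<\alpha<d+2$, we obtain
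\[\mathbb E\sup_{t\le T}W_1\big(f_N^t,\rho^t\delta_{v=u^t}\big)^2\le C_T\,N^{-\frac{d+2-\alpha}d}.\]

For the main example with $\f=0$, regular solutions of \eqref{ea} without vacuum exist locally in time in every dimension \cite{Sh2}. They are global in dimension one \cite{DKRT,ST}, also with a Newtonian force \cite{KT}, and in any dimension for nearly aligned data \cite{Sh1}. The lower bound on $\rho$ is part of this theory, since regularity can be lost in the presence of vacuum \cite{Ta}.

For $\alpha>d+1$ and $\f=0$, Theorem \ref{th3} in the appendix removes the monokinetic assumption: the initial velocities may be arbitrary bounded vectors whose local averages converge to $u^0$. We do not treat such data when $\alpha\le d+1$, nor limits with vacuum. When $\alpha<1$ particles may collide, and we obtain \eqref{gron} only up to the first collision.

\subsection{The method}\label{s14}
The choice $s=\alpha-2$ is suggested by the following heuristic. Let $\sigma=\frac{\alpha-d}2\in(0,1)$. Compare two solutions of \eqref{ea} whose densities are bounded above and below, and call $\nu$ and $w$ the differences of their densities and velocities. The equation for $w$ dissipates $\|w\|_{\dot H^\sigma}^2$. Its source term is an operator of order $2\sigma-1$ applied to $\nu$, and it can be absorbed if $\nu$ is controlled in $H^{\sigma-1}$. In turn, the continuity equation propagates this norm when $w\in H^\sigma$. Finally, $\|\nu\|_{H^{\sigma-1}}^2$ is the Riesz energy of exponent $\alpha-2$. The strongly singular range thus corresponds exactly to the super-Coulombic range $d-2<s<d$ of \cite{Se}.

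The same exponent appears for a single pair of particles, since
\begin{equation}\label{pair}
\frac{|w_i-w_j|}{|x_i-x_j|^{\alpha-1}}=\frac{|w_i-w_j|}{|x_i-x_j|^{\alpha/2}}\cdot\frac1{|x_i-x_j|^{s/2}} .
\end{equation}
This was used in \cite{CCMP,DS} to bound the unmodulated Riesz energy by the dissipation. To prove convergence one needs a bound that vanishes with the \emph{modulated} energy, which is a matter of cancellations at all scales.

We say that a $C^{2m}$ kernel $k:\triangle^c\to\R^d$ is \emph{admissible with constant $A$} if $k(x,y)=-k(y,x)$ and
\begin{equation}\label{adm}
\begin{aligned}
|\nabla_x^nk(x,y)|&\le A|x-y|^{1-\alpha-n}&&\text{for }0\le n\le2m,\\
|\nabla_x^n(\nabla_x+\nabla_y)k(x,y)|&\le A|x-y|^{1-\alpha-n}&&\text{for }0\le n\le2m-1 .
\end{aligned}
\end{equation}
We write $k\rho(x)=\mathrm{p.v.}\int k(x,y)\rho(y)\,dy$, which exists by Lemma \ref{krho}, and
\[B_k(w)=\frac1N\sum_{i=1}^Nw_i\cdot\Big(\frac1N\sum_{j\neq i}k(x_i,x_j)-k\rho(x_i)\Big).\]
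The heart of the paper is the following inequality.

\begin{prop}\label{key}
Let $\rho$ satisfy \eqref{rho} and let $k$ be admissible with constant $A$. For all distinct points $x_1,\dots,x_N$ and all $w\in(\R^d)^N$,
\[|B_k(w)|\le CA\,(\K+\D)^{1/2}\,\F^{1/2},\]
where $C$ depends only on $d,\alpha,\Lambda$.
\end{prop}

The commutator estimate of \cite{Se} concerns a Lipschitz transport field. Here the field $w$ is known only at the particles, and only through a Dirichlet form whose weights depend on the configuration. Since the Riesz energy does not prevent voids or clusters, this form need not control any Sobolev norm.

We deal with this by adapting another idea of \cite{Se}, that of truncating at a scale which depends on the point. At each location we descend through the dyadic scales, and we stop at the first one where $\mu_N$ fails to resemble $\rho$. Above that scale, local averages of $w$ are smooth and the heuristic can be carried out. Below it, we give up all cancellation and use \eqref{pair}. This is affordable because a region where we stop has already paid a fixed amount of modulated energy at its own scale, and the contributions of the smaller scales form a geometric series. The stopping time and the extension of $w$ across the stopped region are in the spirit of the Calder\'on--Zygmund and Whitney constructions \cite{St}. Truncating a Riesz kernel by writing it as a superposition of rescaled kernels is an idea found in \cite{HRS}.

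\subsection{Estimates for all times}\label{s15}
When the limiting solution flocks, the exponential in \eqref{gron} can be removed.

\begin{theo}\label{th2}
Let $\alpha\ge1$ and $\f=0$. Assume that $(\rho,u)$ is as in Theorem \ref{th1} for every $T$, with the same $\Lambda$, and that
\begin{equation}\label{flock}
\|\nabla u^t\|_{C^{2m-1}}\le Me^{-b_0t}\qquad\text{for some }M,b_0>0 .
\end{equation}
If $\frac1N\sum_iv_i^0=\int\rho^0u^0$, then there are $b,C>0$, independent of $N$, such that
\[e^{bt}\K(t)+\F(t)\le C\,\E(0)\qquad\text{for all }t\ge0 .\]
\end{theo}

In dimension one $m=1$, and flocking estimates of the type \eqref{flock} are proved in \cite{ST}. The condition on the total momentum, which prevents the two flocks from drifting apart, can be met by adding a constant to the $v_i^0$.

In Section \ref{s2} we deduce Theorems \ref{th1} and \ref{th2} from the functional inequalities. Section \ref{s3} rewrites the modulated energy scale by scale and proves its coerciveness and the commutator estimate. Proposition \ref{key} is proved in Section \ref{s4}. Appendix \ref{app} deals with data that are not monokinetic.

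\section{Main proof}\label{s2}

We abbreviate $\mu=\mu_N$ and $\nu=\mu-\rho$, and $\|\cdot\|$ is the norm of $L^2(\T)$. We first record that
\begin{equation}\label{gder}
|\nabla^{n+1}g(x)|\le C_n|x|^{1-\alpha-n}\qquad\text{for all }n\ge0 .
\end{equation}
Indeed, only the values $r\ge|x|/2$ contribute to \eqref{defg}. For $n\ge1$ one integrates $r^{1-\alpha-n}\,dr/r$ over them. For $n=0$ one uses in addition $|\nabla\Gamma(z)|\le C|z|$. Thus $\nabla g(x-y)$ is admissible. By \eqref{hyp}, the kernel
\begin{equation}\label{defk}
k^t(x,y)=\phi(x-y)\big(u^t(y)-u^t(x)\big)+\f(x-y)
\end{equation}
is admissible too, because $(\nabla_x+\nabla_y)k^t=\phi(x-y)(\nabla u^t(y)-\nabla u^t(x))$. Its constant is at most $C(1+a)$, and at most $Ca$ if $\f=0$, where
\[a=a(t)=\|\nabla u^t\|_{C^{2m-1}} .\]

\begin{lem}\label{deriv}
For $t\le T$ with $t<T_N$ we have
\begin{align}
\frac{d\K}{dt}&=-\frac1{N^2}\sum_{i\neq j}\phi(x_i-x_j)|w_i-w_j|^2+2B_{k^t}(w)-\frac2N\sum_iw_i\cdot(w_i\cdot\nabla)u(x_i),\label{dK}\\
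\frac{d\F}{dt}&=2B_{\nabla g}(w)+\iint_{\triangle^c}\big(u(x)-u(y)\big)\cdot\nabla g(x-y)\,d\nu(x)\,d\nu(y).\label{dF}
\end{align}
\end{lem}

\begin{proof}
The second equation in \eqref{ea} reads $\partial_tu+u\cdot\nabla u=k^t\rho$. Hence
\begin{equation}\label{dw}
\dot w_i=\frac1N\sum_{j\neq i}\phi(x_i-x_j)(w_j-w_i)+\Big(\frac1N\sum_{j\neq i}k^t(x_i,x_j)-k^t\rho(x_i)\Big)-(w_i\cdot\nabla)u(x_i).
\end{equation}
We multiply by $2w_i/N$, sum over $i$ and symmetrize the first term. This gives \eqref{dK}.

Next, $g$ is integrable, and for $h\in C^1$ we have $\nabla(g*h)=\mathrm{p.v.}\,\nabla g*h$, because $g$ is radial near $0$ and $s<d$. Differentiating
\[F_N=\frac1{N^2}\sum_{i\neq j}g(x_i-x_j)-\frac2N\sum_ig*\rho(x_i)+\int\rho\,(g*\rho)\]
and using the continuity equation, we find
\begin{multline*}
\frac{d\F}{dt}=\frac2{N^2}\sum_{i\neq j}v_i\cdot\nabla g(x_i-x_j)-\frac2N\sum_i\mathrm{p.v.}\int\big(v_i-u(y)\big)\cdot\nabla g(x_i-y)\rho(y)\,dy\\
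+2\int\rho u\cdot\nabla(g*\rho).
\end{multline*}
We insert $v_i=w_i+u(x_i)$. The terms containing $w$ form $2B_{\nabla g}(w)$. Since $\nabla g$ is odd, the others form the double integral in \eqref{dF}.
\end{proof}

The next lemma and its proof are adapted from \cite{CCMP}.

\begin{lem}\label{coll}
If $\alpha\ge1$ and $\f$ is bounded, then $T_N=\infty$.
\end{lem}

\begin{proof}
Suppose $T_N<\infty$. The quantity $\max_i|v_i|$ grows at most at rate $\|\f\|_{L^\infty}$, so the positions converge as $t\uparrow T_N$, and at least two of the limits coincide. Let $I$ be the set of all the particles tending to such a limit, and put
\[X^2=\sum_{i,j\in I}|x_i-x_j|^2,\qquad V^2=\sum_{i,j\in I}|v_i-v_j|^2 .\]
Near $T_N$ we have $X\le1$ and $|\dot X|\le V$, and the other particles exert bounded forces on those of $I$. Hence $\frac d{dt}V^2\le-2cX^{-\alpha}V^2+2CV$, with constants depending on $N$. It follows that $\frac d{dt}(V-c\log X)\le C$ almost everywhere, which contradicts $X\to0$.
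\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We apply Proposition \ref{key} to $B_{k^t}$ and $B_{\nabla g}$, and Proposition \ref{comm} below to the double integral in \eqref{dF}. This yields
\begin{align}
\frac{d\K}{dt}&\le-c_0\D+C(1+a)(\K+\D)^{1/2}\F^{1/2}+Ca\K,\label{iK}\\
\frac{d\F}{dt}&\le C(\K+\D)^{1/2}\F^{1/2}+Ca\F .\label{iF}
\end{align}
By Young's inequality $\frac d{dt}\E+\frac{c_0}2\D\le C\E$, and \eqref{gron} follows.

If $\alpha\ge2$, then $g\ge0$ tends to $+\infty$ at the origin, and $F_N\ge N^{-2}g(x_i-x_j)-C$ for all $i\neq j$. So \eqref{gron} bounds the velocities from above and the mutual distances from below, and $T_N>T$. The other case is Lemma \ref{coll}.

Finally, let $\Phi$ be a $1$-Lipschitz function of $(x,v)$. Then
\[\Big|\int\Phi\,df_N-\int\Phi(x,u(x))\rho(x)\,dx\Big|\le\K^{1/2}+\Big|\int\Phi(x,u(x))\,d\nu(x)\Big| .\]
The weak convergence and \eqref{wass} now follow from Corollary \ref{weak} below.
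\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The total momentum is conserved by both \eqref{cs} and \eqref{ea}. Hence $\bar w=\frac1N\sum_iw_i$ equals $-\int u\,d\nu$, and $|\bar w|^2\le Ca^2\F$ by Corollary \ref{weak}. Since $\T$ is bounded,
\[\K=|\bar w|^2+\frac1{2N^2}\sum_{i,j}|w_i-w_j|^2\le Ca^2\F+C\D .\]
As $\f=0$, the factor $1+a$ in \eqref{iK} can be replaced by $a$. We obtain, for some $c>0$,
\[\frac{d\K}{dt}\le-2c(\K+\D)+Ca\K+Ca^2\F .\]
Let $b=\min(c,b_0)$. By \eqref{flock} and \eqref{iF},
\begin{align*}
\frac d{dt}(e^{bt}\K)&\le-ce^{bt}(\K+\D)+Ce^{-bt}(e^{bt}\K+\F),\\
\frac{d\F}{dt}&\le ce^{bt}(\K+\D)+Ce^{-bt}\F .
\end{align*}
We add these inequalities and apply Gronwall's lemma, using that $e^{-bt}$ is integrable.
\end{proof}

\section{Formulation via dyadic scales}\label{s3}

In this section and the next, time plays no role, $\rho$ satisfies \eqref{rho}, and constants depend only on $d,\alpha,\Lambda$.

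\subsection{The smoothed discrepancy}
Let $\ell_p=2^{-p-5}$ for $p\ge0$. Let $J$ be the least $p$ such that $\ell_p\le N^{-1/d}$, and put $\lambda=\ell_J$. Then $\lambda$ is comparable to $N^{-1/d}$, and $\lambda^\gamma\le C\ep_N$. We set
\[L_p=(1-\ell_p^2\Delta)^m,\qquad\nu_p=L_p^{-1}\nu,\qquad\delta_p(x)=\ell_p^{-d}\int_{B(x,8\ell_p)}|\nu_p| .\]
Since $2m>d$, the Bessel kernel $\kappa_p$ of $L_p^{-1}$ is continuous and satisfies $0\le\kappa_p\le Ce_p$, where $e_p$ is the periodization of $\ell_p^{-d}e^{-|x|/(2\ell_p)}$, see \cite[Chap.~V]{St}. Clearly $\|\delta_p\|\le C\|\nu_p\|$.

For $\varphi\in C^{2m}(\T)$ we have
\begin{equation}\label{dual}
\int\varphi\,d\nu=\int(L_p\varphi)\,\nu_p .
\end{equation}
In particular, if $\varphi$ vanishes outside $B(x,8\ell_p)$ and $|\nabla^n\varphi|\le b\,\ell_p^{-n}$ for $n\le2m$, then
\begin{equation}\label{loc}
\Big|\int\varphi\,d\nu\Big|\le Cb\,\ell_p^d\,\delta_p(x).
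\end{equation}
We apply this to $\chi_{\ell_p}(x-\cdot)$ and to a bump function equal to $1$ on $B(x,4\ell_p)$, and get
\begin{equation}\label{mass}
|\chi_{\ell_p}*\nu(x)|\le C_1\delta_p(x),\qquad\mu\big(B(x,4\ell_p)\big)\le C\ell_p^d\big(1+\delta_p(x)\big).
\end{equation}
The energy of close pairs is denoted by
\[S_p=\frac1{N^2}\sum_{i\neq j,\ |x_i-x_j|\le\ell_p}|x_i-x_j|^{-s}.\]

\subsection{Coerciveness of the modulated energy}

\begin{prop}\label{coer}
There is $C_0$ such that $\F=F_N+C_0\ep_N$ satisfies $\F\ge\ep_N$ and
\begin{equation}\label{coe}
\sum_{p=0}^J\ell_p^\gamma\|\nu_p\|^2\le C\F,\qquad S_p\le C(\F+\ell_p^\gamma)\quad\text{for }0\le p\le J .
\end{equation}
In particular $S_J\le C\F$.
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{splitting the scales.} By \eqref{defg}, $F_N=\int_0^{1/8}r^\gamma Q_r\,\frac{dr}r$, where $Q_r$ is defined like $F_N$ with $\Gamma_r$ in place of $g$. We have both
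\[Q_r=\|\chi_r*\nu\|^2-\frac{\Gamma(0)}{Nr^d}\qquad\text{and}\qquad Q_r\ge\frac1{N^2}\sum_{i\neq j}\Gamma_r(x_i-x_j)-2\Lambda .\]
We use the first relation for $r\ge2\ell_p$ and the second for $r<2\ell_p$. Since $\Gamma>0$ on $\overline B(0,1)$, we have $\int_{|z|}^{2|z|}r^\gamma\Gamma_r(z)\frac{dr}r\ge c|z|^{-s}$. Also $\frac1N\int_{2\lambda}^{1/8}r^{-s}\frac{dr}r\le C\ep_N$. Therefore, for $p\le J$,
\[F_N\ge cS_p+\int_{2\ell_p}^{1/8}r^\gamma\|\chi_r*\nu\|^2\,\frac{dr}r-C\ell_p^\gamma-C\ep_N .\]
For $C_0$ large this proves $\F\ge\ep_N$ and the bound on $S_p$. With $p=J$ it also gives
\begin{equation}\label{step1}
\int_{2\lambda}^{1/8}r^\gamma\|\chi_r*\nu\|^2\,\frac{dr}r\le\F .
\end{equation}

\textbf{Step 2:} \emph{low frequencies.} By Parseval's identity, the sum in \eqref{coe} equals
\[\sum_{\xi\in\mathbb Z^d}\omega(\xi)|\hat\nu(\xi)|^2,\qquad\omega(\xi)=\sum_{p=0}^J\ell_p^\gamma\big(1+4\pi^2\ell_p^2|\xi|^2\big)^{-2m}.\]
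Since $0<\gamma<4m$, we have $\omega(\xi)\le C(1+|\xi|)^{-\gamma}$. Suppose that $|\xi|\le1/(24\lambda)$, and let $R=\min(\frac18,\frac1{6|\xi|})\ge4\lambda$. Then $\hat\chi(r\xi)\ge\frac12$ for $r\le R$, so that
\[\int_{2\lambda}^{1/8}r^\gamma|\hat\chi(r\xi)|^2\,\frac{dr}r\ge cR^\gamma\ge c\,\omega(\xi).\]
By \eqref{step1}, these frequencies contribute at most $C\F$.

\textbf{Step 3:} \emph{high frequencies.} For $|\xi|>1/(24\lambda)$, the sum defining $\omega$ is at most $C$ times its last term. These frequencies therefore contribute at most $C\lambda^\gamma\|\nu_J\|^2$. For $r\in[2\lambda,4\lambda]$ we have $\kappa_J\le Ce_J\le Ce_J*\chi_r$. As $\mu$ is nonnegative,
\[\|\nu_J\|\le\|\kappa_J*\mu\|+\Lambda\le C\|\chi_r*\mu\|+\Lambda\le C\|\chi_r*\nu\|+C .\]
We square, average over $r\in[2\lambda,4\lambda]$, and use \eqref{step1} and $\lambda^\gamma\le C\F$.
\end{proof}

\begin{coro}\label{weak}
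We have $|\int\varphi\,d\nu|\le C\|\nabla\varphi\|_{C^{2m-1}}\F^{1/2}$. Hence $\mu_N\rightharpoonup\rho$ if $\F\to0$. If $\alpha\ge d$, then $|\int\varphi\,d\nu|\le C\|\nabla\varphi\|_{L^\infty}\F^{1/2}$.
\end{coro}

\begin{proof}
Since $\nu$ has zero mass, we may subtract a constant from $\varphi$. The first bound is then \eqref{dual} with $p=0$, combined with \eqref{coe}.

If $\alpha\ge d$, then $\gamma\le2$, so $\lambda\le C\F^{1/2}$ and we may replace $\varphi$ by $\chi_\lambda*\varphi$. For $0<|\xi|\le1/\lambda$ we have $\omega(\xi)\ge c|\xi|^{-\gamma}$, and for larger $\xi$ we have $\omega(\xi)\ge c\lambda^\gamma(\lambda|\xi|)^{-4m}$. In both cases $\omega(\xi)\ge c|\xi|^{-2}|\hat\chi(\lambda\xi)|^2$, because $\hat\chi$ decays rapidly. The Cauchy--Schwarz inequality in Fourier variables gives $|\int\chi_\lambda*\varphi\,d\nu|\le C\|\nabla\varphi\|\F^{1/2}$.
\end{proof}

\subsection{Decomposition of the kernels}
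Let $\zeta$ be a smooth radial function with $0\le\zeta\le1$, equal to $1$ on $B(0,\frac12)$ and supported in $B(0,1)$, and let $\zeta_p=\zeta(\cdot/\ell_p)$. We split any kernel as
\begin{equation}\label{split}
k=k^{\rm far}+\sum_{p=0}^{J-1}k_p+k^{\rm near},
\end{equation}
by multiplying it by the functions $1-\zeta_0$, $\zeta_p-\zeta_{p+1}$ and $\zeta_J$ of $x-y$. If $k$ is admissible, all the pieces are antisymmetric, $k_p$ is supported in $\{\ell_p/4\le|x-y|\le\ell_p\}$, and
\begin{equation}\label{kp}
|\nabla_x^nk_p|+|\nabla_y^nk_p|\le CA\,\ell_p^{\gamma-d-1-n}\qquad\text{for }n\le2m .
\end{equation}
Against a regular density, antisymmetry gains one power of the scale.

\begin{lem}\label{krho}
If $k$ is admissible with constant $A$, then $k\rho$ is well defined and continuous, and
\[|k^{\rm near}\rho|\le CA\lambda^\gamma,\qquad|\nabla^n(k_p\rho)|\le CA\,\ell_p^{\gamma-n}\quad\text{for }0\le n\le2m .\]
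\end{lem}

\begin{proof}
By antisymmetry and \eqref{adm},
\[|k(x,x+z)+k(x,x-z)|=|k(x,x+z)-k(x-z,x)|\le CA|z|^{2-\alpha}.\]
Since $\rho$ is Lipschitz, $k(x,x+z)\rho(x+z)+k(x,x-z)\rho(x-z)$ obeys the same bound. The function $|z|^{2-\alpha}=|z|^{\gamma-d}$ is integrable and the cutoffs are even, so this proves every claim that involves no derivative. For $n\ge1$ we integrate by parts to write
\[\nabla(k_p\rho)(x)=\int\Big((\nabla_x+\nabla_y)k_p(x,y)\,\rho(y)+k_p(x,y)\otimes\nabla\rho(y)\Big)dy,\]
and we let the other $n-1$ derivatives fall on the kernels, using \eqref{adm}.
\end{proof}

The following is a periodic version, for regular fields, of the commutator estimate of \cite[Proposition 1.1]{Se}; see also \cite{NRS,HRS}.

\begin{prop}\label{comm}
For every vector field $u\in C^{2m}(\T)$,
\[\Big|\iint_{\triangle^c}\big(u(x)-u(y)\big)\cdot\nabla g(x-y)\,d\nu(x)\,d\nu(y)\Big|\le C\|\nabla u\|_{C^{2m-1}}\,\F .\]
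\end{prop}

\begin{proof}
We may assume $\|\nabla u\|_{C^{2m-1}}=1$. Let $\Psi$ be the integrand, split as in \eqref{split}. By \eqref{gder}, applying $L_p$ to $\Psi_p$ in both variables gives a function bounded by $C\ell_p^{\gamma-d}\mathbf 1_{|x-y|\le\ell_p}$. Using \eqref{dual} twice and Young's inequality, we see that $\Psi_p$ contributes at most $C\ell_p^\gamma\|\nu_p\|^2$. In the same way $\Psi^{\rm far}$ contributes at most $C\|\nu_0\|^2$. Finally $|\Psi^{\rm near}|\le C|x-y|^{-s}\mathbf 1_{|x-y|\le\lambda}$, so this piece contributes at most $C(S_J+\lambda^\gamma)$. We conclude by Proposition \ref{coer}.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s4}

We regard $w$ as a function on the support of $\mu$. The index $p$ ranges over $0\le p<J$.

\subsection{Stopping sets}
With $C_1$ as in \eqref{mass}, let
\[V_p=\big\{x:\ \delta_p(x)>1/(2C_1\Lambda)\big\}.\]
By \eqref{mass} and \eqref{rho}, there is neither a void nor a cluster at scale $\ell_p$ outside this set:
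\begin{equation}\label{good}
\chi_{\ell_p}*\mu(x)\ge\frac1{2\Lambda}\quad\text{and}\quad\mu\big(B(x,4\ell_p)\big)\le C\ell_p^d\qquad\text{for }x\notin V_p .
\end{equation}
Starting from $Z_{-1}=\emptyset$, we define
\[Y_p=Z_{p-1}\cup V_p,\qquad Z_p=\{x:\ \dist(x,Y_p)\le4\ell_p\}.\]
We choose smooth functions $0\le\eta_p\le1$, with $|\nabla^n\eta_p|\le C_n\ell_p^{-n}$, such that
\[\eta_p=0\ \text{ where }\dist(\cdot,Y_p)\le\ell_p,\qquad\eta_p=1\ \text{ where }\dist(\cdot,Y_p)\ge2\ell_p .\]
The sets $Z_p$ increase with $p$. Consequently,
\begin{equation}\label{nest}
\text{on the support of }\eta_p,\text{ we have }x\notin V_q\text{ for }q\le p\text{ and }\eta_q(x)=1\text{ for }q<p .
\end{equation}

\begin{lem}\label{bad}
We have $\sum_p\ell_p^\gamma|Z_p|\le C\F$.
\end{lem}

\begin{proof}
Since $4(\ell_q+\dots+\ell_p)<8\ell_q$, every $x\in Z_p$ is at distance less than $8\ell_q$ from $V_q$ for some $q\le p$. For such $x$ we have $\ell_q^{-d}\int_{B(x,16\ell_q)}|\nu_q|\ge c$. By Chebyshev's inequality, the set of these points has measure at most $C\|\nu_q\|^2$. Hence $|Z_p|\le C\sum_{q\le p}\|\nu_q\|^2$. Since $\gamma>0$, we have $\sum_{p\ge q}\ell_p^\gamma\le C\ell_q^\gamma$, and the claim follows from \eqref{coe}.
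\end{proof}

\subsection{Extension of the velocities}

\begin{lem}\label{ext}
There are smooth vector fields $W_p$ and functions $P_p\ge\K^{1/2}$ on $\T$ such that
\begin{equation}\label{Psum}
\sum_p\ell_p^\gamma\|P_p\|^2\le C(\K+\D),
\end{equation}
and such that for every $z\in\T$,
\begin{gather}
|W_p(y)|+\sum_{n=1}^{2m}\ell_p^{n-1}|\nabla^nW_p(y)|\le CP_p(z)\qquad\text{if }|y-z|\le2\ell_p,\label{Wreg}\\
\int_{B(z,\ell_p)\cap\{\eta_p>0\}}|w-W_p|\,d\mu\le C\ell_p^{d+1}P_p(z),\label{Wapp}\\
\iint_{B(z,4\ell_p)^2}|w(x)-w(y)|\,d\mu(x)\,d\mu(y)\le C\ell_p^{2d+1}\big(1+\delta_p(z)\big)P_p(z).\label{osc}
\end{gather}
\end{lem}

\begin{proof}
\textbf{Step 1:} \emph{the majorants.} Define $D_p\ge0$ and $P_p$ by
\[D_p(z)^2=\ell_p^{-2d-2}\iint_{B(z,4\ell_p)^2}|w(x)-w(y)|^2\,d\mu(x)\,d\mu(y),\qquad P_p=\K^{1/2}+\sum_{q=0}^pD_q .\]
For any $U\subset B(z,4\ell_p)$, the Cauchy--Schwarz inequality gives
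\begin{equation}\label{CS}
\iint_{U^2}|w(x)-w(y)|\,d\mu(x)\,d\mu(y)\le\mu(U)\,\ell_p^{d+1}D_p(z).
\end{equation}
Together with \eqref{mass}, this proves \eqref{osc}. By Fubini's theorem, and since $\gamma-d-2=-\alpha<0$,
\[\sum_p\ell_p^\gamma\|D_p\|^2\le C\iint|w(x)-w(y)|^2\sum_{p:\ 8\ell_p\ge|x-y|}\ell_p^{-\alpha}\ d\mu(x)\,d\mu(y)\le C\D .\]
Moreover
\[\ell_p^{\gamma/2}\|P_p\|\le\ell_p^{\gamma/2}\K^{1/2}+\sum_{q\le p}2^{-(p-q)\gamma/2}\,\ell_q^{\gamma/2}\|D_q\| .\]
Young's inequality for sequences now yields \eqref{Psum}.

\textbf{Step 2:} \emph{the fields.} Consider the local averages $\bar w_p=\chi_{\ell_p}*(w\mu)/\chi_{\ell_p}*\mu$, with $\bar w_{-1}=0$, and set
\[W_p=\sum_{q=0}^p\eta_q\,(\bar w_q-\bar w_{q-1}).\]
By \eqref{good} and \eqref{nest}, the denominators are at least $1/(2\Lambda)$ wherever they are needed. The term $q=0$ and its derivatives are bounded by $C\int|w|\,d\mu\le C\K^{1/2}$. For $q\ge1$ we write
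\[(\bar w_q-\bar w_{q-1})(y)=\frac{\iint\chi_{\ell_q}(y-x)\,\chi_{2\ell_q}(y-x')\,\big(w(x)-w(x')\big)\,d\mu(x)\,d\mu(x')}{(\chi_{\ell_q}*\mu)(y)\,(\chi_{2\ell_q}*\mu)(y)} .\]
Let $y$ be in the support of $\eta_q$, and let $|y-z|\le2\ell_q$. By \eqref{good} we have $\mu(B(y,2\ell_q))\le C\ell_q^d$. Hence the derivatives of order $n$ of the denominator are bounded by $C\ell_q^{-n}$. By \eqref{CS} with $U=B(y,2\ell_q)$, those of the numerator are bounded by $C\ell_q^{1-n}D_q(z)$. Thus
\[\big|\nabla^n\big(\eta_q(\bar w_q-\bar w_{q-1})\big)(y)\big|\le C\ell_q^{1-n}D_q(z)\qquad\text{for }0\le n\le2m .\]
Summing over $q\le p$ and using $\ell_p\le\ell_q\le1$, we obtain \eqref{Wreg}.

\textbf{Step 3:} \emph{proof of \eqref{Wapp}.} For $p=0$ the left-hand side is at most $C\K^{1/2}$. Let $p\ge1$, and let $x\in B(z,\ell_p)$ be a particle with $\eta_p(x)>0$. By \eqref{nest}, the sum defining $W_p(x)$ telescopes to $\eta_p\bar w_p+(1-\eta_p)\bar w_{p-1}$. Hence, by \eqref{good},
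\[|w(x)-W_p(x)|\le C\ell_p^{-d}\int_{B(z,3\ell_p)}|w(x)-w(y)|\,d\mu(y).\]
If such an $x$ exists, then $\mu(B(z,3\ell_p))\le\mu(B(x,4\ell_p))\le C\ell_p^d$. We integrate in $x$ and apply \eqref{CS}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We may take $A=1$. We treat separately the pieces in \eqref{split}. For a bounded kernel $G$ and a measure $\tau$, we write $G\tau(x)=\int G(x,y)\,d\tau(y)$.

\textbf{Step 1:} \emph{the extreme scales.} By \eqref{dual} we have $|k^{\rm far}\nu|\le C\|\nu_0\|$, so that
\[|B_{k^{\rm far}}(w)|\le C\K^{1/2}\F^{1/2}.\]
By antisymmetry,
\[B_{k^{\rm near}}(w)=\frac1{2N^2}\sum_{i\neq j}(w_i-w_j)\cdot k^{\rm near}(x_i,x_j)-\int w\cdot k^{\rm near}\rho\,d\mu .\]
By \eqref{pair} and Lemma \ref{krho}, this is bounded by $C\D^{1/2}S_J^{1/2}+C\lambda^\gamma\K^{1/2}$, hence by $C(\K+\D)^{1/2}\F^{1/2}$.

It remains to show that for each $p$,
\begin{equation}\label{claim}
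|B_{k_p}(w)|\le C\ell_p^\gamma\,\|P_p\|\,\big(\|\nu_p\|+|Z_p|^{1/2}\big).
\end{equation}
Indeed, the sum over $p$ of the right-hand sides is at most $C(\K+\D)^{1/2}\F^{1/2}$, by the Cauchy--Schwarz inequality, \eqref{Psum}, \eqref{coe} and Lemma \ref{bad}.

\textbf{Step 2:} \emph{decomposition at a given scale.} We fix $p$ and drop it from $\ell,\eta,\delta,W,P,Y,Z$. Let
\[G(x,y)=\eta(x)\eta(y)k_p(x,y),\qquad H=k_p-G .\]
Both kernels are antisymmetric, vanish for $|x-y|\ge\ell$, and satisfy \eqref{kp}. If $H(x,y)\neq0$, then $x$ and $y$ belong to $Z^-=\{\dist(\cdot,Y)\le3\ell\}$. We have
\[B_{k_p}(w)=\int w\cdot k_p\nu\,d\mu=I_1+\dots+I_6,\]
where
\begin{align*}
I_1&=\int w\cdot H\mu\,d\mu, & I_2&=\int(w-W)\cdot G\nu\,d\mu,\\
I_3&=\int W\cdot G\mu\,d\mu-\int W\cdot G\rho\,d\rho, & I_4&=-\int W\cdot k_p\rho\,d\nu,\\
I_5&=-\int W\cdot H\rho\,d\rho, & I_6&=-\int(w-W)\cdot H\rho\,d\mu .
\end{align*}
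To check this, note that $I_3+I_4+I_5+I_6=\int W\cdot G\nu\,d\mu-\int w\cdot H\rho\,d\mu$.

We shall repeatedly use that a nonnegative measure $\tau$ has total mass
\begin{equation}\label{avg}
\tau(\T)=|B(0,\ell)|^{-1}\int\tau\big(B(z,\ell)\big)\,dz ,
\end{equation}
and that only the points $z\in Z$ contribute when $\tau$ is carried by $Z^-$.

\textbf{Step 3:} \emph{the terms $I_2$, $I_3$, $I_4$.} Let $|x-z|\le\ell$. By \eqref{loc} and \eqref{kp},
\[|G\nu(x)|\le C\ell^{\gamma-1}\delta(z)\,\mathbf 1_{\eta(x)>0}.\]
With \eqref{avg} and \eqref{Wapp}, this gives $|I_2|\le C\ell^\gamma\int\delta P$.

The kernel $\Psi(x,y)=(W(x)-W(y))\cdot G(x,y)$ is symmetric, so that
\[I_3=\frac12\iint\Psi\,(d\mu\,d\mu-d\rho\,d\rho)=\frac12\int\Big(\int\Psi(x,y)\,d\nu(y)\Big)\,d(\mu+\rho)(x).\]
For $|x-z|\le\ell$, \eqref{Wreg} and \eqref{kp} yield $|\nabla_y^n\Psi(x,y)|\le C\ell^{\gamma-d-n}P(z)$ for $n\le2m$. By \eqref{loc}, the inner integral is bounded by $C\ell^\gamma P(z)\delta(z)\mathbf 1_{\eta(x)>0}$. By \eqref{good}, the set $B(z,\ell)\cap\{\eta>0\}$ has $(\mu+\rho)$-measure at most $C\ell^d$. So \eqref{avg} gives $|I_3|\le C\ell^\gamma\int\delta P$.

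By Lemma \ref{krho} and \eqref{Wreg} we have $|L_p(W\cdot k_p\rho)|\le C\ell^\gamma P$. Hence $|I_4|\le C\ell^\gamma\int P|\nu_p|$ by \eqref{dual}.

These three terms are therefore bounded by $C\ell^\gamma\|P\|\,\|\nu_p\|$.

\textbf{Step 4:} \emph{the terms $I_1$, $I_5$, $I_6$.} We symmetrize $I_1$ and use \eqref{avg} and \eqref{osc}:
\[|I_1|\le C\ell^{\gamma-2d-1}\int_Z\Big(\iint_{B(z,2\ell)^2}|w(x)-w(y)|\,d\mu(x)\,d\mu(y)\Big)dz\le C\ell^\gamma\int_Z(1+\delta)P .\]
We symmetrize $I_5$ and use \eqref{Wreg}:
\[|I_5|\le\frac12\iint|W(x)-W(y)|\,|H(x,y)|\,\rho(x)\rho(y)\,dx\,dy\le C\ell^\gamma\int_ZP .\]

The function $H\rho$ vanishes outside $Z^-$ and is bounded by $C\ell^{\gamma-1}$. Where $\eta=0$ it equals $k_p\rho$, so there it is bounded by $C\ell^\gamma$, by Lemma \ref{krho}. Thus
\[|I_6|\le C\ell^{\gamma-1}\int_{Z^-\cap\{\eta>0\}}|w-W|\,d\mu+C\ell^\gamma\int_{Z^-}|W|\,d\mu+C\ell^\gamma\int_{Z^-}|w|\,d\mu .\]
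By \eqref{avg}, \eqref{Wapp}, \eqref{Wreg} and \eqref{mass}, the first two terms are at most $C\ell^\gamma\int_Z(1+\delta)P$. The last one is at most $C\ell^\gamma\K^{1/2}\mu(Z^-)^{1/2}$, where $\K^{1/2}\le\|P\|$ and
\[\mu(Z^-)\le C\int_Z(1+\delta)\le C\big(|Z|+\|\delta\|^2\big).\]
Since $\int_Z(1+\delta)P\le\|P\|(|Z|^{1/2}+\|\delta\|)$ and $\|\delta\|\le C\|\nu_p\|$, these three terms are bounded by the right-hand side of \eqref{claim}. This proves \eqref{claim} and the proposition. \qed

\appendix
\section{Mean-field limit for kinetic initial data}\label{app}

When $\alpha>d+1$, alignment at a small scale $\ell$ takes a time of order $\ell^{\alpha-d}$, much shorter than the time the particles need to travel a distance $\ell$. We show that any initial dispersion of velocities is then erased in an initial layer, without affecting the macroscopic state.

\begin{theo}\label{th3}
Let $d+1<\alpha<d+2$ and $\f=0$, and let $(\rho,u)$ be as in Theorem \ref{th1}. Assume that the initial velocities are bounded uniformly in $N$, and that
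\[F_N(X_N^0,\rho^0)\to0,\qquad\frac1N\sum_{i=1}^Nv_i^0\,\delta_{x_i^0}\rightharpoonup\rho^0u^0 .\]
Then for every $t_0\in(0,T]$, $\E(t)\to0$ uniformly on $[t_0,T]$. In particular $f_N^t\rightharpoonup\rho^t\delta_{v=u^t}$ for all $t\in(0,T]$.
\end{theo}

\begin{remark}
Let the $(x_i^0,v_i^0)$ be independent, with a common law that has compact support in $v$, spatial density $\rho^0$ and mean velocity $u^0$. The hypotheses then hold in probability, by Section \ref{s13} and the law of large numbers. Passing to almost surely convergent subsequences, we see that the conclusion holds in probability too.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\theta=\alpha-d\in(1,2)$, so that $\theta+\gamma=2$. The quantity $\max_i|v_i|$ does not increase, hence $|w_i|\le C$. By Theorem \ref{th1} there is no collision, $\E\le C$ and $\int_0^T\D\le C$. By \eqref{iF} we have $\frac d{dt}\F^{1/2}\le C(1+\D^{1/2})$, and therefore
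\begin{equation}\label{Fshort}
\F(t)\le2\F(0)+Ct .
\end{equation}

Fix a large number $R$, a small power $\ep$ of $\frac12$, and a scale $\ell=\ell_p$, and put $\tau=R\ell^\theta$. We write $o(1)$ for quantities that tend to $0$, uniformly in space and in $t\le\tau$, when first $N\to\infty$ and then $\ell\to0$, with $R$ and $\ep$ fixed. Since $\theta>1$, we have $\tau/\ell=o(1)$, and we may assume $\tau\le\min(\ell,t_0)$. The constants $C$ do not depend on $R,\ep,\ell,N$, while $C_\ep$ may depend on $\ep$. In Steps 1 to 3, $t\le\tau$.

\textbf{Step 1:} \emph{the density is frozen at scale $\ell$.} We have $\mu^0\rightharpoonup\rho^0$, and each particle moves by at most $C\ell$. So for large $N$ we have $\mu^t(B(x,\ell))\le C\ell^d$ for all $x$, and consequently
\[\int(\ell+|x-y|)^{-\alpha}\,d(\mu^t+\rho^t)(y)\le C\ell^{-\theta}.\]
Let $\Phi$ be a $C^1$ function with $|\nabla\Phi(y)|\le\ell^{\theta-1}(\ell+|x-y|)^{-\alpha}$ for some $x$. Both $\mu$ and $\rho$ are transported by bounded velocities. Hence, uniformly in $\Phi$,
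\begin{equation}\label{frozen}
\Big|\int\Phi\,d\nu^t\Big|\le\Big|\int\Phi\,d\nu^0\Big|+C\frac\tau\ell=o(1).
\end{equation}
Applying this to a multiple of $\chi_\ell(x-\cdot)$, we may assume that $\chi_\ell*\mu^t\ge1/(2\Lambda)$ everywhere.

\textbf{Step 2:} \emph{a Poincar\'e inequality.} Let $h=\chi_\ell*(w\mu)$. At every point $x$,
\[(\chi_\ell*\mu)\,\big(\chi_\ell*(|w|^2\mu)\big)=|h|^2+\frac12\iint\chi_\ell(x-y)\chi_\ell(x-y')|w(y)-w(y')|^2\,d\mu(y)\,d\mu(y').\]
We integrate in $x$ and use $\Gamma_\ell(z)\le C\ell^\theta|z|^{-\alpha}$ to obtain
\begin{equation}\label{poinc}
\K\le C\|h\|^2+C\ell^\theta\D .
\end{equation}

\textbf{Step 3:} \emph{the averaged momentum stays small.} Let $\varphi=\chi_\ell*h$ and $\varphi_i=\varphi(x_i)$. By Step 1, $|h|+|\varphi|+\ell|\nabla\varphi|\le C$. By \eqref{dw},
\[\frac12\frac d{dt}\|h\|^2=\frac1N\sum_i\big(\varphi_i\cdot\dot w_i+w_i\cdot(v_i\cdot\nabla)\varphi(x_i)\big)=\mathcal T+B_{k^t}\big((\varphi_i)_i\big)+O(\ell^{-1}),\]
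where
\[\mathcal T=-\frac1{2N^2}\sum_{i\neq j}\phi(x_i-x_j)\,(w_i-w_j)\cdot(\varphi_i-\varphi_j).\]
By \eqref{coe} we have $N^{-2}\sum_{i\neq j}|x_i-x_j|^{-s}\le C$, so the dissipation of $(\varphi_i)_i$ is at most $C\ell^{-2}$. Proposition \ref{key} then shows that the term $B_{k^t}$ is $O(\ell^{-1})$ as well. Over $[0,\tau]$, the terms $O(\ell^{-1})$ contribute $o(1)$.

Let $\ell_q=\ep\ell$. We split $\phi=\phi\zeta_q+\psi$, and accordingly $\mathcal T=\mathcal T^{\rm near}+\mathcal T^{\rm far}$. By \eqref{pair} and \eqref{coe},
\[|\mathcal T^{\rm near}|\le C\ell^{-1}\D^{1/2}\big((\ep\ell)^\gamma+\F\big)^{1/2}.\]
Using \eqref{Fshort} and $\theta+\gamma=2$, we get
\[\int_0^\tau|\mathcal T^{\rm near}|\,dt\le C\ell^{-1}\tau^{1/2}\big((\ep\ell)^{\gamma/2}+\F(0)^{1/2}+\tau^{1/2}\big)=CR^{1/2}\ep^{\gamma/2}+o(1).\]

The function $\psi$ is even and nonnegative, and $\psi(z)+\ell|\nabla\psi(z)|\le C_\ep(\ell+|z|)^{-\alpha}$. By symmetry,
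\[\mathcal T^{\rm far}=\int w(x)\cdot\Big(\int\psi(x-y)\big(\varphi(y)-\varphi(x)\big)\,d\mu(y)\Big)\,d\mu(x).\]
By \eqref{frozen}, replacing $d\mu(y)$ by $\rho(y)\,dy$ in the inner integral produces an error $o(1)\ell^{-\theta}$. Replacing next $\rho(y)$ by $\rho(x)$ produces an error at most $C\int|z|\psi(z)\,dz\le C_\ep\ell^{1-\theta}$.

Let $\mathcal Lh=\psi*h-(\int\psi)h$. This operator is symmetric, commutes with convolutions, and has norm at most $C_\ep\ell^{-\theta}$ on $L^\infty$. Since $|\chi_\ell*(\rho w\mu)-\rho h|\le C\ell$, we find
\[\mathcal T^{\rm far}=\int\rho\,w\cdot\mathcal L\varphi\,d\mu+o(1)\ell^{-\theta}=\int\rho\,h\cdot\mathcal Lh+o(1)\ell^{-\theta}.\]
Because $\psi\ge0$, we have $h\cdot\mathcal Lh\le\frac12\mathcal L|h|^2$ pointwise. Hence
\[\int\rho\,h\cdot\mathcal Lh\le\frac12\int|h|^2\mathcal L\rho\le C_\ep\ell^{1-\theta},\]
and $\int_0^t\mathcal T^{\rm far}\le o(1)$.

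At time $0$ the measure $w\mu$ tends weakly to $0$ by hypothesis, so that $\|h\|=o(1)$. Altogether,
\begin{equation}\label{hsmall}
\sup_{t\le\tau}\|h\|^2\le CR^{1/2}\ep^{\gamma/2}+o(1).
\end{equation}

\textbf{Step 4:} \emph{conclusion.} There is a time $t_1\le\tau$, depending on $N$, at which $\D\le C/\tau$. By \eqref{Fshort}, \eqref{poinc} and \eqref{hsmall},
\[\E(t_1)\le\frac CR+CR^{1/2}\ep^{\gamma/2}+o(1).\]
We apply Theorem \ref{th1} starting from time $t_1$, and let $N\to\infty$ and then $\ell\to0$. This gives
\[\limsup_{N\to\infty}\ \sup_{t_0\le t\le T}\E(t)\le\frac CR+CR^{1/2}\ep^{\gamma/2}.\]
It remains to let $\ep\to0$ and then $R\to\infty$.
\end{proof}

\end{document}
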